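# A strong invariance principle and the law of the iterated logarithm for critical points of smoothed white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Nicolaescu proved variance asymptotics and a strong law of large numbers for the critical points of white noise on a flat torus, smoothed at scale $1/R$. We determine the almost sure second-order term, on every closed Riemannian manifold and as $R\to\infty$ through all real values. Up to a power-saving error, the normalized fluctuation is a universal stationary Gaussian process in $\log R$. This gives a law of the iterated logarithm with the exact constant. We also obtain covariance asymptotics between different scales and a nearly optimal Berry–Esseen bound.

## 1. Introduction

Let $M$ be a closed smooth Riemannian manifold of dimension $m\ge1$. Let $(e_j)$ be a real orthonormal basis of $L^2(M)$ with $\Delta e_j=\lambda_j^2e_j$, and let $W$ be Gaussian white noise on $M$. Fix a real even Schwartz function $\mathfrak a\not\equiv0$ and put
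$$
F_R=R^{-m/2}\sum_j\mathfrak a(\lambda_j/R)\,W(e_j)\,e_j,\qquad Z_R(f)=\sum_{dF_R(x)=0}f(x).
$$
The same noise is used for every $R$. The Kac–Rice formula gives (see §2), for bounded Borel $f$,
$$
\mathbb EZ_R(f)=c_*R^m\int_Mf\,d\mathrm{vol}+O(R^{m-1}),\tag{1.1}
$$
where $c_*=c_*(m,\mathfrak a)>0$. On a flat torus the error is $O(R^{-N})$ for every $N$.

### Previous results

Take $M=\mathbb T^m$, $\mathfrak a(0)=1$, and $f$ continuous and supported in a geodesic ball. Fu and Nicolaescu [FN] proved that $R^{-m}\operatorname{Var}Z_R(f)\to V_m(\mathfrak a)\int f^2$. For $m\ge2$ they deduced that $N^{-m}Z_N\to c_*\mathrm{vol}$ almost surely along the integers. Nicolaescu had earlier proved a central limit theorem for cubes [N].

The strongest results I know are those of Ancona, Gass, Letendre and Stecconi [AGLS], whose hypotheses hold for $F_R$ in charts. They obtain the leading asymptotics of all cumulants, a central limit theorem, and positivity of the limiting variance (see also [G]). They prove the strong law along any sequence with $\sum_n R_n^{-p}<\infty$ for some $p$. Their moment bounds and the Borel–Cantelli lemma give
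$$
Z_N(f)-\mathbb EZ_N(f)=O(N^{m/2+\epsilon})\quad\text{a.s. along the integers.}
$$
None of this is claimed as new here. These results use only the law of $F_R$ at each single scale. They do not control all real $R$, the dependence between scales, or the exact almost sure size of the error.

In related settings, McAuley [Mc] proved a law of the iterated logarithm for the Euler characteristic of excursion sets of one fixed stationary field in growing boxes. Quantitative central limit theorems for other functionals appear in [Mc, WLL].

### New results

Let $\operatorname{osc}_rf(x)$ be the oscillation of $f$ on the open ball $B(x,r)$. Call a bounded Borel function $f$ *admissible* if, for some $\alpha>0$,
$$
\int_M\operatorname{osc}_rf\,d\mathrm{vol}\le Cr^\alpha\qquad(r>0).
$$
Admissible functions form an algebra. It contains the Hölder functions and the indicators of domains with piecewise smooth boundary. Write $\|f\|=\|f\|_{L^2(M)}$.

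**Theorem A (strong invariance principle).** There is a continuous, even, positive definite function $\rho$ on $\mathbb R$, depending only on $m$ and $\mathfrak a$, which satisfies
$$
\sigma^2:=\rho(0)>0,\qquad \rho(0)-\rho(s)\le C|s|^c,\qquad|\rho(s)|\le Ce^{-c|s|}\tag{1.2}
$$
and has the following property. For every $M$ and every admissible $f$ there are $\delta>0$ and, on an extension of the probability space, a continuous centered stationary Gaussian process $U$ with covariance $\rho$, such that almost surely
$$
Z_R(f)=\mathbb EZ_R(f)+\|f\|\,R^{m/2}\,U(\log R)+O(R^{m/2-\delta})
$$
as $R\to\infty$ through the reals.

**Corollary B.** Each of the following holds almost surely, as $R\to\infty$ through the reals.

1. For a given admissible $f$ and either sign,
$$
\limsup_{R\to\infty}\ \pm\frac{Z_R(f)-\mathbb EZ_R(f)}{\sqrt{2R^m\log\log R}}=\sigma\|f\|.
$$
2. For given orthonormal admissible $f_1,\dots,f_n$, the set of limit points of the vector of these $n$ ratios is the closed ball of radius $\sigma$ in $\mathbb R^n$.
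3. $R^{-m}Z_R(f)\to c_*\int f\,d\mathrm{vol}$ for all $f\in C(M)$ simultaneously.

**Theorem C.** Let $f$ be admissible.

1. There is $c>0$ such that, uniformly in $s\ge0$,
$$
R^{-m}e^{-ms/2}\operatorname{Cov}\big(Z_R(f),Z_{e^sR}(f)\big)=\rho(s)\|f\|^2+O(R^{-c}).
$$
2. If $\|f\|>0$, the Kolmogorov distance from the standardized $Z_R(f)$ to $N(0,1)$ is $O(R^{-m/2+\epsilon})$ for every $\epsilon>0$.

In the setting of [FN] we have $\sigma^2=V_m(\mathfrak a)$, and $\mathbb EZ_R(f)$ may be replaced by $c_*R^m\int f$ throughout. The exponent $m/2$ in Theorem C(2) cannot be increased, since $Z_R(1)$ is integer valued and so has an atom of mass at least $cR^{-m/2}$. I have not tried to optimize $\delta$.

### Method

There are two main steps. The first is a bound on the number of critical points that stays valid at the random scales where critical points are born or die (Lemma 1). It uses polynomial approximation in the spirit of Yomdin [Y] and Lerario–Stecconi [LS]. For a single field, finiteness of moments is due to [GS, AL]. The division into stable and unstable cells follows Nazarov–Sodin [NS].

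The second step reveals the noise on finer and finer partitions. Adding a constant to the noise does not move critical points, and as a result each scale essentially involves only three martingale differences. We couple these with Gaussian vectors one after another, in the manner of Berkes–Philipp [BP] and Berkes–Liu–Wu [BLW].

**Conventions.** Fix an admissible $f$, and assume without loss of generality that $\alpha\le1/4$. Superscripts denote logarithmic scale:
$$
F^t=F_{e^t},\qquad Z^t=Z_{e^t},\qquad X^t=e^{-mt/2}\big(Z^t(f)-\mathbb EZ^t(f)\big).
$$
All scales are assumed large. Constants $C,c>0$ may depend on $M,\mathfrak a,f$ and on fixed exponents, but not on the scale or the cell. The norm of $L^p(\mathbb P)$ is $\|\cdot\|_p$. The notation $O(R^{-\infty})$ means $O(R^{-N})$ for every $N$.

## 2. Partitions and kernel estimates

Cover $M$ by finitely many coordinate balls $O_a$, each relatively compact in its chart, and put $M_a=O_a\setminus\bigcup_{a'<a}O_{a'}$. On $M_a$, the symbols $\nabla$, $\nabla^2$ and $dx$ refer to the coordinates of chart $a$. Let $A_x=(g_{ij}(x))^{1/2}$, so that $d\mathrm{vol}=\det A_x\,dx$. On a flat torus we use charts with $A_x=I$.

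For $0<r\le1$, let $\mathcal P(r)$ be the partition obtained by cutting each $M_a$ by the half-open cubes of the grid $r\mathbb Z^m$. It has $O(r^{-m})$ cells, each of diameter $O(r)$. A ball of radius $r'\ge r$ meets $O((r'/r)^m)$ cells, and
$$
\mathrm{vol}\{x:\ x\text{ is within distance }w\text{ of the boundary of some cell}\}\le Cw/r.\tag{2.1}
$$

With $R=e^t$, write $F^t(x)=W(\varphi^t_x)$ and $\varphi_x^{t,\nu}=R^{-|\nu|}\partial_x^\nu\varphi_x^t$. Put
$$
\kappa(z)=(2\pi)^{-m}\int e^{iz\cdot\xi}\mathfrak a(|\xi|)\,d\xi,\qquad\kappa_x(z)=\kappa(A_xz).
$$
An even Schwartz function of $s$ is a Schwartz function of $s^2$. By the functional calculus [Z, Theorem 14.9], $\mathfrak a(h\sqrt\Delta)$ is therefore a semiclassical pseudodifferential operator of order $-\infty$ with principal symbol $\mathfrak a(|\xi|_g)$. Thus its kernel is $O(h^\infty)$ in $C^\infty$ off the diagonal, and its local symbol is $\mathfrak a(|\xi|_g)+O(h)$ in the space of symbols smooth in $x$ and Schwartz in $\xi$.

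Take $h=1/R$. For all $l,\nu,N$, uniformly for $x$ in a compact subset of a chart, we get
$$
|\partial_t^l\varphi_x^{t,\nu}(y)|+R^{-1}|d_y\varphi_x^{t,\nu}(y)|\le CR^{m/2}(1+R\,d(x,y))^{-N}.\tag{2.2}
$$
The $t$-derivatives are covered because $\partial_t$ replaces $\mathfrak a$ by another even Schwartz function. If $y$ also lies in that compact set, then
$$
\varphi_x^{t,\nu}(y)=R^{m/2}(\partial^\nu\kappa_x)(R(x-y))+O\big(R^{m/2-1}(1+R|x-y|)^{-N}\big).\tag{2.3}
$$
Since $\mathfrak a(h\sqrt\Delta)1$ is constant,
$$
\int_M\varphi_x^{t,\nu}\,d\mathrm{vol}=0\qquad(|\nu|\ge1).\tag{2.4}
$$

The flat model is
$$
\Phi^s(z)=e^{ms/2}\int_{\mathbb R^m}\kappa(e^s(z-w))\,W_0(dw),
$$
where $W_0$ is white noise on $\mathbb R^m$. The spectral density $(2\pi)^{-m}\mathfrak a(|\xi|)^2$ of $\Phi^0$ is positive on an open set. Hence any finite family of distinct partial derivatives of $\Phi^0$ at a point is nondegenerate. From (2.2) and (2.3) we obtain:

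**(ND)** The covariance matrix of $(R^{-|\nu|}\partial^\nu F^t(x))_{1\le|\nu|\le3}$ is within $O(R^{-1})$ of that of the corresponding derivatives of $\Phi^0(A_x\,\cdot)$. In particular, it is uniformly bounded and uniformly nondegenerate.

Define the jets
$$
J^t=(e^{-t}\nabla F^t,\,e^{-2t}\nabla^2F^t),\qquad \mathcal J^s=(e^{-s}\nabla\Phi^s,\,e^{-2s}\nabla^2\Phi^s).
$$
By the Kac–Rice formula [AW, Theorem 6.2], the critical points of $F^t$ have intensity $R^m\int|\det H|\,p_{J^t(x)}(0,H)\,dH$ with respect to $dx$. The integral is a smooth function of the nondegenerate covariance matrix. So (ND) gives (1.1), with $c_*$ the intensity of critical points of $\Phi^0$. On a flat torus, Poisson summation improves the error in (ND), and hence in (1.1), to $O(R^{-\infty})$.

## 3. Two deterministic lemmas

Let $B_r\subset\mathbb R^m$ be the closed ball of radius $r$ about $0$. For smooth $u$ on $B_3$, let $\|u\|_{C^k}=\max_{j\le k}\sup_{B_3}\|\nabla^ju\|$, with operator norms. Taking minima over $z\in B_3$ and $|v|=1$, put
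$$
\mu(u)=\min\big(|\nabla u(z)|+|\nabla^2u(z)v|\big),
$$
$$
\theta(u)=\min\big(|\nabla u(z)|+|\nabla^2u(z)v|+|\nabla^3u(z)[v,v,v]|\big).
$$
At a generic birth or death of a pair of critical points, $\mu$ vanishes but $\theta$ does not.

**Lemma 1.** For every $\epsilon>0$ there are $D\ge3$ and $C$, depending only on $m$ and $\epsilon$, with the following property. If $\theta(u)>0$, then $u$ has at most $C(\|u\|_{C^D}/\theta(u))^\epsilon$ critical points in $B_2$.

*Proof.* **Step 1.** Suppose that $0<r\le1/10$, $\|w\|_{C^3}\le2$ and $\theta(w)\ge20r$. Let $z_0\in B_2$ be a critical point of $w$. We claim that $w$ has at most two critical points in $z_0+B_r$.

Suppose there are three. Move $z_0$ to the origin and diagonalize $H=\nabla^2w(0)$, with eigenvalues ordered so that $|h_1|\le\dots\le|h_m|$. At another critical point $z\in B_r$, Taylor's formula gives $|Hz|\le|z|^2$. Hence $|h_1|\le r$. If $m\ge2$, the odd function $v\mapsto\nabla^3w(0)[v,v,v]$ vanishes at a unit vector $v$ in the span of the first two eigenvectors. Hence $|h_2|\ge|Hv|\ge20r$.

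Write $z=(s,y)\in\mathbb R\times\mathbb R^{m-1}$, omitting $y$ if $m=1$. Let $H'$ be the $yy$-block of $H$. On the cylinder $|s|,|y|\le r$ we have $|\nabla w|\le4r$ and $\|\nabla^2w-H\|\le4r$. Also $|\nabla_yw(s,0)|\le r^2$. So the map
$$
y\mapsto y-H'^{-1}\nabla_yw(s,y)
$$
is $\frac15$-Lipschitz on $\{|y|\le r\}$ and moves $0$ by at most $r/20$. By the contraction principle and the implicit function theorem, the solutions of $\nabla_yw=0$ in the cylinder form a smooth curve $(s,y(s))$, and $|y'|\le4r/16r\le1$.

Put $v=(1,y')$. Along the curve, the $y$-components of $\nabla w$ and of $\nabla^2w\,v$ vanish, and therefore $|\nabla^2w\,v|\le r+8r$. The vectors $v'$ and $v''$ have only $y$-components. Hence $\omega(s)=w(s,y(s))$ satisfies
$$
\omega'''=\nabla^3w[v,v,v]+3\nabla^2w[v,v']+\nabla w[v'']=\nabla^3w[v,v,v].
$$
The three critical points give three distinct zeros of $\omega'$, so $\omega'''$ has a zero. Evaluating there with the unit vector $v/|v|$ gives $\theta(w)\le13r$, a contradiction.

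**Step 2.** Normalize $\|u\|_{C^D}=1$. Put $r=\theta(u)/40\le 3/40$ and $\tau=c_1r^3$, with $c_1=c_1(m)$ small. Let $z_0\in B_2$ be a critical point of $u$. We claim that its connected component in
$$
S=\{z\in B_3:|\nabla u(z)|\le2\tau\}
$$
lies in $z_0+B_r$.

If not, the component contains points $z_1,z_2$ at distances $r/2$ and $r$ from $z_0$. Fix a smooth $\chi$ supported in $B_{1/4}$ and equal to $1$ near $0$. Set
$$
w(z)=u(z)-\sum_{j=1,2}\chi\Big(\frac{z-z_j}{r}\Big)\,\nabla u(z_j)\cdot(z-z_j).
$$
Then $\|w-u\|_{C^3}\le C\tau r^{-2}\le r$. So $\|w\|_{C^3}\le2$ and $\theta(w)\ge37r$. But $z_0,z_1,z_2$ are critical points of $w$, contradicting Step 1.

Applying Step 1 to $u$, we conclude that each component of $S$ contains at most two critical points lying in $B_2$.

**Step 3.** Cover $B_2$ by $O(\ell^{-m})$ closed balls $B\subset B_3$ of radius $\ell=\tau^{1/(D-1)}$. On each $B$, the Taylor polynomial $P$ of $u$ of degree $D-1$ satisfies $|\nabla u-\nabla P|\le\tau$. So the set $\{z\in B:|\nabla P|^2\le\tau^2\}$ contains all critical points in $B$ and is contained in $S$.

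This set is defined by two polynomial inequalities of bounded degree, so it has at most $C(m,D)$ components [Mi]. By Step 2, the number of critical points in $B_2$ is at most $C\ell^{-m}\le C\theta(u)^{-3m/(D-1)}$. Choose $D$ with $3m/(D-1)\le\epsilon$. ∎

**Lemma 2.** Let $0<\beta<1/3$, $\mu(u)\ge\beta$ and $\|\nabla\tilde u-\nabla u\|_{C^1}\le\beta^3$. Then there is a matching between critical points of $u$ and of $\tilde u$ in which matched points are at distance less than $\beta$, and every critical point of either function in $B_2$ is matched. Consequently, if $h$ vanishes outside $B_1$,
$$
\Big|\sum_{\nabla\tilde u(z)=0}h(z)-\sum_{\nabla u(z)=0}h(z)\Big|\le\sum_{\nabla u(z)=0}\operatorname{osc}_\beta h(z).\tag{3.1}
$$

*Proof.* Consider $u+q(\tilde u-u)$ for $0\le q\le1$. At any of its critical points, all singular values of the Hessian are at least $\beta-2\beta^3\ge\beta/2$. By the implicit function theorem, the critical points move with $q$ without colliding, at speed at most $2\beta^2<\beta$. A point starting in $B_2$, at either end of the interval, cannot reach $\partial B_3$. Its trajectory therefore extends over all of $[0,1]$. ∎

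## 4. Moments and oscillation in the scale

In this section $T$ is a large real number, $R=e^T$, and $s,t\in[T,T+1]$. Let $Q_i$ be the $O(R^m)$ cells of $\mathcal P(1/(mR))$. Choose $x_i\in Q_i$ and put
$$
u_i^t(z)=F^t(x_i+z/R),\qquad f_i=f1_{Q_i},\qquad h_i(z)=f_i(x_i+z/R).
$$
Then $h_i$ vanishes outside $B_1$. For $x=x_i+z/R$ and $0<\beta\le1$,
$$
\operatorname{osc}_\beta h_i(z)\le\operatorname{osc}_{C\beta/R}f(x)+C\,1\{d(x,\partial Q_i)\le C\beta/R\}.
$$
Only $z\in B_2$ matter, and each $x$ arises in this way for boundedly many $i$. Admissibility and (2.1) therefore give
$$
\sum_i\int\operatorname{osc}_\beta h_i\,dz\le CR^m\beta^\alpha.\tag{4.1}
$$

Let $\Lambda_{i,k}$ be $1$ plus the $C^k$ norm of $(z,t)\mapsto u_i^t(z)$ on $B_3\times[T,T+1]$. By (2.2) and Sobolev embedding, every moment of $\Lambda_{i,k}$ is uniformly bounded.

For $|y|\le1$ define $Z^{t,y}(h)=\sum_{\nabla F^t(x)=e^ty}h(x)$. In $Q_i$, the points counted correspond to the critical points of
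$$
u_i^{t,y}(z)=u_i^t(z)-e^{t-T}y\cdot z.
$$

**Lemma 3.** We have $\mathbb P(\mu(u_i^t)\le\beta)\le C\beta^{1/2}$. Moreover, for each $|y|\le1$ there is a random variable $N_i(y)$ which bounds the number of critical points of $u_i^{t,y}$ in $B_2$ for all $t\in[T,T+1]$ simultaneously, and which satisfies $\|N_i(y)\|_p\le C_p$ for every $p$.

*Proof.* Consider the two fields
$$
(z,v)\mapsto(\nabla u_i^t,\nabla^2u_i^t\,v),\qquad(z,v,t)\mapsto(\nabla u_i^{t,y},\nabla^2u_i^t\,v,\nabla^3u_i^t[v,v,v]).
$$
Each has $n$ parameters and takes values in $\mathbb R^{n+1}$, with $n=2m-1$ and $n=2m$ respectively. By (ND), their values have uniformly bounded densities. Their Lipschitz constants are at most $C\Lambda_{i,4}$.

Let $\beta\le1$ and $L=\beta^{-1/(2n)}$. If $\Lambda_{i,4}\le L$ and the field has norm at most $\beta$ somewhere, then it has norm at most $C\beta$ at a point of a fixed $(\beta/L)$-net. So the probability that its minimum norm is at most $\beta$ is bounded by
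$$
\mathbb P(\Lambda_{i,4}>L)+C(L/\beta)^n\beta^{n+1}\le C\beta^{1/2}.
$$
This proves the first claim. It also shows that $\theta_*=\min_t\theta(u_i^{t,y})$ satisfies $\mathbb E\theta_*^{-1/4}\le C$.

Lemma 1 with $\epsilon=1/(8p)$ bounds all the counts by $C(\Lambda_{i,D}/\theta_*)^{1/(8p)}$. This is bounded in $L^p$ by Cauchy–Schwarz. Let $N_i(y)$ be the infimum of these bounds over positive integers $p$. ∎

**Lemma 4.** If $|t-s|+|y|\le\tau$, then
$$
\sum_i\mathbb E|Z^{t,y}(f_i)-Z^s(f_i)|\le CR^m\tau^{\alpha/4}.
$$

*Proof.* Put $\beta=\tau^{1/4}$. By Lemma 3 we may assume $0<\beta<1/3$. We have
$$
\|\nabla u_i^{t,y}-\nabla u_i^s\|_{C^1}\le C\Lambda_{i,3}\,\beta^4.\tag{4.2}
$$
Hence Lemma 2 applies to $u_i^s$ and $u_i^{t,y}$ outside an event of probability $O(\beta^{1/2})$. By Cauchy–Schwarz and Lemma 3, this event contributes $O(\beta^{1/4})$ for each $i$. Off this event we use (3.1). The critical points of $u_i^s$ have bounded intensity, so (4.1) finishes the proof. ∎

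### Mollified counts

A *mollifier* is an even Lipschitz probability density $\psi$ supported in $B_1$. Its *width* is the least $\eta$ with $\operatorname{supp}\psi\subset B_\eta$. Put $L_\psi=1+\operatorname{Lip}\psi$ and $\Psi(g,H)=\psi(g)|\det H|$. Then $\Psi$ is even, $\Psi(0)=0$, and
$$
|\Psi(J)-\Psi(J')|\le CL_\psi(1+|J|+|J'|)^m|J-J'|.\tag{4.3}
$$
By the area formula,
$$
Z^{t,\psi}(h):=e^{mt}\int_Mh(x)\Psi(J^t(x))\,dx=\int\psi(y)Z^{t,y}(h)\,dy.
$$
Hence $\|Z^{t,\psi}(f_i)\|_p\le C_p$ uniformly in $\psi$. Lemma 4 also holds for $Z^{t,\psi}$, with $|y|$ replaced by the width of $\psi$. Write
$$
X^{t,\psi}(h)=e^{-mt/2}\big(Z^{t,\psi}(h)-\mathbb EZ^{t,\psi}(h)\big),\qquad X^{t,\psi}=X^{t,\psi}(f).
$$

### Localization

For $0<\epsilon<1$, let $\mathcal G_i$ be generated by the noise in the ball $B(x_i,R^{\epsilon-1})$. Each of these balls meets $O(R^{m\epsilon})$ others. Let $\hat u_i^t$ be defined like $u_i^t$, using only the noise in that ball. By (2.2) and Sobolev embedding,
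$$
\big\|\,\|u_i^t-\hat u_i^t\|_{C^2}\big\|_p=O(R^{-\infty}).\tag{4.4}
$$

Call a family $(\xi_i)$ *quasi-local* if $\|\xi_i-\mathbb E[\xi_i|\mathcal G_i]\|_p=O(R^{-\infty})$ for all $p$ and $\epsilon$. By (4.3) and (4.4), the family $Z^{t,\psi}(h1_{Q_i})$ is quasi-local whenever $|h|\le C$ and $L_\psi\le R^C$.

The family $Z^t(f_i)$ is also quasi-local. Indeed, given $p$ and $N$, take a mollifier whose width is a sufficiently high power of $1/R$ and for which $L_\psi$ is polynomial in $R$. Then $\xi=Z^t(f_i)-Z^{t,\psi}(f_i)$ satisfies $\|\xi\|_p\le CR^{-N}$, by Lemmas 3 and 4 and the inequality
$$
\mathbb E|\xi|^p\le(\mathbb E|\xi|)^{1/2}(\mathbb E|\xi|^{2p-1})^{1/2}.\tag{4.5}
$$

Divide the indices into $O(R^{m\epsilon})$ classes, each having pairwise disjoint balls. Apply Rosenthal's inequality to the independent variables $\mathbb E[\xi_i|\mathcal G_i]$ in each class, and rename $\epsilon$. For every quasi-local family, $p\ge2$ and $\epsilon>0$, this gives
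$$
\Big\|\sum_i(\xi_i-\mathbb E\xi_i)\Big\|_p\le CR^\epsilon\Big[\Big(\sum_i\mathbb E\xi_i^2\Big)^{1/2}+R^{m/p}\max_i\|\xi_i\|_p\Big]+O(R^{-\infty}).\tag{4.6}
$$

**Proposition 5.** Fix $p\ge1$, $\epsilon>0$ and $0<\gamma\le1$, and suppose $L_\psi\le R^C$.

- (a) $\|X^t\|_p\le CR^\epsilon$.
- (b) If $|t-s|\le CR^{-\gamma}$, then $\|X^t-X^s\|_p\le CR^{-\alpha\gamma/20}$. If $\psi$ has width at most $CR^{-\gamma}$, the same bound holds for $\|X^{t,\psi}-X^t\|_p$.
- (c) For every Borel set $S$,
$$
\|X^{t,\psi}(f1_S)\|_4\le CL_\psi R^\epsilon\big(\mathrm{vol}(S)^{1/2}+R^{-m/4}\big).
$$

*Proof.* We may take $p\ge4$. Each part is an application of (4.6).

For (a), use Lemma 3.

For (b), let $\xi_i$ be the difference of the two counts of $f_i$. Its moments are bounded. By (4.5), Cauchy–Schwarz and Lemma 4,
$$
\sum_i\mathbb E\xi_i^2\le CR^{m/2}\Big(\sum_i\mathbb E|\xi_i|\Big)^{1/2}\le CR^{m-\alpha\gamma/8}.
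$$

For (c), let $\xi_i=Z^{t,\psi}(f1_{S\cap Q_i})$ and $v_i=R^m\mathrm{vol}(S\cap Q_i)\le C$. Then $\|\xi_i\|_4\le CL_\psi v_i$ and $\sum_i v_i^2\le CR^m\mathrm{vol}(S)$. ∎

**Proposition 6.** Fix $0<\gamma\le1$ and $C_0>0$. Almost surely, $F^t$ has finitely many critical points for all large real $t$, and
$$
\sup_{t\le t'\le t+C_0e^{-\gamma t}}|X^{t'}-X^t|=O(e^{-\alpha\gamma t/40}).
$$

*Proof.* It suffices to treat pairs within $[T,T+1]$, for integers $T$. Put $\beta=R^{-(3m+1)/\alpha}$ and $\epsilon=1/(4m+4)$. Let $\mathcal S\subset[T,T+1]$ be a grid of mesh at most $\beta^4$, with $O(\beta^{-4})$ points.

For $k=1,2,3$, call a function $u$ *$(i,k)$-bad* if $\mu(u)<k\beta$, or if $u$ has a critical point $z$ with $\operatorname{osc}_{k\beta}h_i(z)>R^{-m}$.

If $k\le2$, $u$ is $(i,k)$-bad and $\|u-\tilde u\|_{C^2}\le\beta^3$, then $\tilde u$ is $(i,k+1)$-bad. This is immediate when $\mu(u)<k\beta$, and follows from Lemma 2 otherwise.

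By Lemma 3, Markov's inequality and (4.1),
$$
\mathbb P\big(u_i^s\text{ is }(i,3)\text{-bad}\big)\le C\beta^{1/2}+CR^{2m}\beta^\alpha\le CR^{-m-1}.
$$
By (4.4), it follows that $\hat u_i^s$ is $(i,2)$-bad with probability $O(R^{-m-1})$. These last events are independent for indices with pairwise disjoint balls. The probability that $q$ of them occur with pairwise disjoint balls, for some $s\in\mathcal S$, is therefore $O(\beta^{-4}R^{-q})$. This is $O(R^{-1})$ for a large fixed $q$.

Thus, with probability $1-O(R^{-1})$, both of the following hold.

- For all $i$ and all $s\in\mathcal S$, we have $N_i(0)\le R^\epsilon$, $\Lambda_{i,3}\le R^\epsilon$ and $\|u_i^s-\hat u_i^s\|_{C^2}\le\beta^3$.
- For each $s\in\mathcal S$, there are at most $CR^{m\epsilon}$ indices $i$ for which $u_i^s$ is $(i,1)$-bad.

On this event, take $s\in\mathcal S$ and $|t-s|\le\beta^4$. Each bad cell contributes $O(R^\epsilon)$ to $|Z^t(f)-Z^s(f)|$. By (4.2) and (3.1), every other cell contributes at most $R^{\epsilon-m}$. Hence $|Z^t(f)-Z^s(f)|\le CR^{1/4}$. By Lemma 4 the means differ by $O(1)$, so $|X^t-X^s|\le CR^{-1/4}$.

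It remains to compare grid points at distance $O(R^{-\gamma})$. There are polynomially many such pairs. By Proposition 5(b) with large $p$, all their increments are at most $R^{-\alpha\gamma/40}$, with probability $1-O(R^{-1})$. The Borel–Cantelli lemma over integers $T$ completes the proof. ∎

## 5. Covariances between scales

For an even, compactly supported Lipschitz function $\psi$, a positive definite matrix $A$ and $s\ge0$, define
$$
\psi^A(g)=\det A\cdot\psi(Ag),\qquad\rho_\psi(s)=e^{ms/2}\int_{\mathbb R^m}\operatorname{Cov}\big(\Psi(\mathcal J^0(0)),\Psi(\mathcal J^s(w))\big)\,dw.
$$
The proof below shows that the integral converges absolutely.

**Lemma 7.** For mollifiers $\psi,\psi'$, $R=e^t$ and $s\ge0$,
$$
|\operatorname{Cov}(X^{t,\psi},X^{t+s,\psi'})|\le CL_\psi L_{\psi'}e^{-ms/2},\tag{5.1}
$$
$$
\Big|\operatorname{Cov}(X^{t,\psi},X^{t+s,\psi})-\int_Mf(x)^2\rho_{\psi^{A_x}}(s)\,d\mathrm{vol}(x)\Big|\le CL_\psi^2e^{ms/2}R^{-\alpha/2}.\tag{5.2}
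$$

*Proof.* The covariance in (5.1) equals
$$
R^me^{ms/2}\iint f(x)f(x')\,\mathsf c(x,x')\,dx\,dx',\qquad\mathsf c(x,x')=\operatorname{Cov}\big(\Psi(J^t(x)),\Psi'(J^{t+s}(x'))\big).\tag{5.3}
$$
Use (2.2) and the inequality $1+Rd(x,x')\le(1+Rd(x,y))(1+e^sR\,d(x',y))$. Integration in $y$ gives
$$
\|\operatorname{Cov}(J^t(x),J^{t+s}(x'))\|\le Ce^{-ms/2}(1+R\,d(x,x'))^{-N}.
$$

Let $J,J'$ be jointly Gaussian centered vectors, each uniformly nondegenerate, and let $\Psi,\Psi'$ be even. After centering, $\Psi$ and $\Psi'$ have Hermite rank at least two. Arcones' inequality [Ar, Lemma 1] then gives
$$
|\operatorname{Cov}(\Psi(J),\Psi'(J'))|\le C\|\operatorname{Cov}(J,J')\|^2\,\|\Psi(J)\|_2\|\Psi'(J')\|_2.
$$
(When the cross-covariance is not small, this is just Cauchy–Schwarz.) Therefore
$$
|\mathsf c(x,x')|\le CL_\psi L_{\psi'}e^{-ms}(1+R\,d(x,x'))^{-N}.\tag{5.4}
$$
The same argument gives the corresponding bound in the flat model. Integrating (5.4) proves (5.1).

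For (5.2), put $\epsilon=1/(8m)$ and $\ell=R^{\epsilon-1}$. Restrict (5.3) to points $x$ at distance more than $C\ell$ from $\bigcup_a\partial M_a$, and to $x'=x+z/R$ with $|z|\le R^\epsilon$. Then replace $f(x')$ by $f(x)$. By (5.4), (2.1) and admissibility, the total error is $O(L_\psi^2\ell^\alpha)$.

For such $x$ and $x'$, use (2.3) and replace $A_{x'}$ and $\det A_y$ by $A_x$ and $\det A_x$. After the substitution $w=RA_x(y-x)$, we see that the covariance matrix of $(J^t(x),J^{t+s}(x'))$ is within $O(\ell)$ of that of
$$
\big(\mathsf A\mathcal J^0(0),\ \mathsf A\mathcal J^s(A_xz)\big),\qquad\text{where }\mathsf A(g,H)=(A_xg,\,A_xHA_x).
$$
The square root is $\frac12$-Hölder on nonnegative matrices. So these two Gaussian vectors can be coupled within $O(\ell^{1/2})=O(R^{-1/4})$ in every $L^p$.

By (4.3), passing to the second vector changes $\mathsf c(x,x')$ by $O(L_\psi^2R^{-1/4})$. It therefore changes (5.3) by $O(L_\psi^2e^{ms/2}R^{-1/8})$. By the flat version of (5.4), we may then extend the $z$-integral to $\mathbb R^m$ and the $x$-integral to $M$, with error $O(L_\psi^2\ell^\alpha)$.

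Finally, $\Psi(\mathsf A(g,H))=\det A_x\cdot\psi^{A_x}(g)|\det H|$. Changing variables from $z$ to $A_xz$ gives the main term in (5.2). ∎

Fix a radial mollifier $\psi_*$. Put $K=m+4$ and $\lambda=\alpha/(4m)$. Choose $b>0$ so small that
$$
2(m+1)b\le\frac\alpha8,\qquad(m+1)\Big(1+\frac2\lambda\Big)b\le\frac14,\qquad(m+2)K^4b\le\frac1{100}.\tag{5.5}
$$
Let $\psi_t(y)=e^{mbt}\psi_*(e^{bt}y)$, with associated function $\Psi_t$. Its width is at most $e^{-bt}$, and $L_{\psi_t}\le Ce^{(m+1)bt}$.

### Proof of Theorem C(1) and of (1.2)

Write $\mathcal C_t(s)=\operatorname{Cov}(X^t,X^{t+s})$. Let $\mathcal C_t^0(s)$ be the same quantity for $M=\mathbb T^m$ and $f=1$.

**Nearby scales.** Suppose $0\le s\le\lambda t$. Let $\psi=\psi_{t'}^A$, where $|t'-t|\le1$ and $A$ lies in a fixed compact set of positive definite matrices. Apply Proposition 5(a),(b) at the scales $t$ and $t+s\le2t$, with $\gamma=b/2$. Together with (5.2) and (5.5), this gives
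$$
\mathcal C_t(s)=\int_Mf^2\rho_{\psi^{A_x}}(s)\,d\mathrm{vol}+O(e^{-ct}),\qquad\mathcal C_t^0(s)=\rho_\psi(s)+O(e^{-ct}).
$$
Use the first formula with $\psi=\psi_t$ and the second with $\psi=\psi_t^{A_x}$. We obtain
$$
\mathcal C_t(s)=\|f\|^2\,\mathcal C_t^0(s)+O(e^{-ct}).
$$
Next use the second formula with the same mollifier $\psi_t$ at the scales $t$ and $t'\in[t,t+1]$. This gives $\mathcal C_{t'}^0(s)-\mathcal C_t^0(s)=O(e^{-ct})$. Hence the limit
$$
\rho(s):=\lim_{t\to\infty}\mathcal C_t^0(s)=\lim_{t\to\infty}\rho_{\psi_t}(s)\tag{5.6}
$$
exists and depends only on $m$ and $\mathfrak a$. Summing the geometric series of errors gives
$$
\mathcal C_t(s)=\|f\|^2\rho(s)+O(e^{-ct})\tag{5.7}
$$
for $0\le s\le\lambda t$. In particular, $\|X^t\|_2$ is bounded.

**Distant scales.** Suppose $s\ge\lambda t$. Approximate $X^t$ and $X^{t+s}$ using $\psi_t$ and $\psi_{t+s}$. Proposition 5(b), (5.1) and (5.5) give
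$$
|\mathcal C_t(s)|\le Ce^{-ct}+Ce^{(m+1)b(2t+s)-ms/2}\le Ce^{-ct}+Ce^{-s/4}.
$$
Compare this with (5.7) on the torus at $t=s/\lambda$. The result is $|\rho(s)|\le Ce^{-cs}$. Thus (5.7) holds for all $s\ge0$, with a smaller $c$. This proves Theorem C(1).

**Regularity.** Extend $\rho$ evenly. It is positive definite, being a limit of covariances. For small $s>0$, take $t=\log(1/s)$. On the torus, (5.7) and Proposition 5(b) give
$$
2(\rho(0)-\rho(s))=\|X^{t+s}-X^t\|_2^2+O(e^{-ct})=O(s^c).
$$

**Positivity.** This is known [G, AGLS]; we include the short second-chaos argument. Write $(g,H)=\mathcal J^0(0)$. Then $g\sim N(0,d_0I)$ for some $d_0>0$, and $g$ is independent of $H$.

Since $\psi_t$ is radial, the second Wiener chaos component of $\Psi_t(g,H)$ is the centering of $a_t|g|^2+q_t(H)$. Here $q_t$ is a quadratic form, and
$$
a_t=\frac{\mathbb E|\det H|\ \mathbb E[\psi_t(g)(g_1^2-d_0)]}{2d_0^2}\longrightarrow-\frac{c_*}{2d_0}\ne0.
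$$
The remaining chaoses form a stationary field uncorrelated with this component, and its covariance has nonnegative integral. Wick's formula and Plancherel's theorem therefore give
$$
\rho_{\psi_t}(0)\ge2(2\pi)^{-m}\int\big(a_t|\xi|^2+q_t(\xi\xi^{\mathsf T})\big)^2\mathfrak a(|\xi|)^4\,d\xi\ge c\,a_t^2.
$$
The last inequality holds because, in $L^2(\mathfrak a(|\xi|)^4d\xi)$, the function $|\xi|^2$ has positive distance from the finite-dimensional space of homogeneous quartics. By (5.6), $\rho(0)>0$. ∎

## 6. Proof of Theorem A

### Step 1. Each scale involves three martingale differences

Put $r_k=2^{-K^k}$ and $\mathcal P_k=\mathcal P(r_k)$. These partitions are nested. Let $\Pi_k$ be the orthogonal projection of $L^2(M)$ onto the functions constant on the cells of $\mathcal P_k$. Set
$$
\mathcal F_k=\sigma\big(W(1_Q):Q\in\mathcal P_k\big),\qquad I_k=\{t:\ r_k^{-1}\le e^t<r_{k+1}^{-1}\}.
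$$

Take $t\in I_k$ and $R=e^t$. Then $r_{k-1}\ge R^{-1/K}$ and $r_{k+2}\le R^{-K}$. Let $S_t$ be the set of points at distance more than $R^{-1/2}$ from all cell boundaries of $\mathcal P_{k-1}$. By (2.1), $\mathrm{vol}(M\setminus S_t)\le CR^{-1/4}$.

Let $x\in S_t$ lie in the cell $Q\in\mathcal P_{k-1}$. Define $\tilde J^t(x)$ by replacing each kernel $\varphi=\varphi_x^{t,\nu}$ in $J^t(x)$, where $|\nu|=1,2$, with
$$
\tilde\varphi=1_Q(\Pi_{k+2}-\Pi_{k-1})\varphi.
$$
Then
$$
\varphi-\tilde\varphi=1_{M\setminus Q}\,\varphi+1_Q(1-\Pi_{k+2})\varphi+1_Q\Pi_{k-1}\varphi.
$$
By (2.2), the first term has $L^2$ norm $O(R^{-\infty})$, and the second has norm $O(R^{m/2+1}r_{k+2})$. By (2.4), the third has norm
$$
\mathrm{vol}(Q)^{-1/2}\Big|\int_{M\setminus Q}\varphi\,d\mathrm{vol}\Big|=O(R^{-\infty}),
$$
since $Q\supset B(x,R^{-1/2})$. Hence $\|\varphi-\tilde\varphi\|\le CR^{-m/2-3}$.

For a Borel set $S$ put
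$$
Y^t(S)=R^{m/2}\int_{S\cap S_t}f(x)\Big(\Psi_t(\tilde J^t(x))-\mathbb E\Psi_t(\tilde J^t(x))\Big)dx,\qquad Y^t=Y^t(M).
$$
By (4.3),
$$
\|Y^t(S)-X^{t,\psi_t}(f1_{S\cap S_t})\|_4\le CL_{\psi_t}R^{-3}\mathrm{vol}(S).
$$
Proposition 5(b), together with Proposition 5(c) for the sets $M\setminus S_t$ and $S\cap S_t$, now gives
$$
\|Y^t-X^t\|_2\le Ce^{-ct},\tag{6.1}
$$
$$
\|Y^t(S)\|_4\le CR^{(m+2)b}\big(\mathrm{vol}(S)^{1/2}+R^{-m/4}\big).\tag{6.2}
$$

We have $\Pi_{k+2}\tilde\varphi=\tilde\varphi$ and $\Pi_{k-1}\tilde\varphi=0$. So the centered variable $Y^t$ is $\mathcal F_{k+2}$-measurable and independent of $\mathcal F_{k-1}$. With $d_n=\mathbb E[\,\cdot\,|\mathcal F_n]-\mathbb E[\,\cdot\,|\mathcal F_{n-1}]$, it follows that
$$
Y^t=\sum_{n=k}^{k+2}d_nY^t\qquad(t\in I_k).\tag{6.3}
$$
Moreover, if $S$ is a union of cells of $\mathcal P_{k-1}$, then $Y^t(S)$ depends only on the noise in $S$.

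### Step 2. The differences are conditionally almost Gaussian

Choose $0<c_0\le1/(5K^4)$ such that (5.7), (6.1) and the decay bound in (1.2) hold with exponent $c_0$. Put
$$
\gamma=\min\big(b,\ c_0/(4K^3)\big),\qquad t_j=\gamma^{-1}\log j.
$$
Only large $j$ and $n$ are considered below. Define the random vector
$$
V_n=\big(d_nY^{t_j}\big)_{j:\ t_j\in I_{n-2}\cup I_{n-1}\cup I_n}=\sum_{Q\in\mathcal P_{n-3}}V_{n,Q},\qquad V_{n,Q}=\big(d_nY^{t_j}(Q)\big)_j.
$$
The noises in different cells $Q\in\mathcal P_{n-3}$ are independent, and $\mathcal F_n$ and $\mathcal F_{n-1}$ split over these cells. This has two consequences. Given $\mathcal F_{n-1}$, the vectors $V_{n,Q}$ are independent and centered. Also, their conditional covariance matrices are independent random matrices.

Write $r=r_{n-3}$. The scales occurring in $V_n$ satisfy $r^{-K}\le e^{t_j}\le r^{-K^4}$. So $V_n$ has dimension $D_n\le r^{-\gamma K^4}\le r^{-1/100}$. By (6.2) and (5.5),
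$$
\big\|\,|V_{n,Q}|\,\big\|_4\le Cr^{m/2-1/50}.
$$
Let $\Sigma_n=\operatorname{Cov}(V_n)$ and $\Sigma_n'=\operatorname{Cov}(V_n|\mathcal F_{n-1})$, so that $\mathbb E\Sigma_n'=\Sigma_n$. Summing over the $O(r^{-m})$ cells gives
$$
\sum_Q\mathbb E|V_{n,Q}|^3\le Cr^{m/2-3/50},\qquad\mathbb E\|\Sigma_n'-\Sigma_n\|_{\rm HS}^2\le\sum_Q\mathbb E|V_{n,Q}|^4\le Cr^{m-2/25}.\tag{6.4}
$$

Let $\varepsilon_n=r^{1/10}$. Extend the probability space by vectors $\zeta_n\sim N(0,\varepsilon_n^2I)$, independent of each other and of $W$. For a Borel set $B\subset\mathbb R^{D_n}$, let $\phi(x)=\mathbb P(x+\zeta_n\in B)$. Its derivatives of order $l=2,3$ in any unit direction are bounded by $C\varepsilon_n^{-l}$, with $C$ absolute.

Condition on $\mathcal F_{n-1}$ and apply Lindeberg's method: replace the $V_{n,Q}$ one at a time by Gaussian vectors with the same conditional covariance. A centered Gaussian vector satisfies $\mathbb E|G|^3\le C(\mathbb E|G|^2)^{3/2}$ in every dimension. So the expectation of $\phi$ changes by at most $C\varepsilon_n^{-3}\sum_Q\mathbb E[|V_{n,Q}|^3\,|\,\mathcal F_{n-1}]$.

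Next interpolate the Gaussian covariance linearly from $\Sigma_n'$ to $\Sigma_n$. The derivative of the expectation along this path is $\frac12\mathbb E\operatorname{tr}((\Sigma_n-\Sigma_n')\nabla^2\phi)$. Taking the supremum over $B$, we obtain
$$
d_{\rm TV}\big(\mathcal L(V_n+\zeta_n|\mathcal F_{n-1}),\,N(0,\Sigma_n+\varepsilon_n^2I)\big)\le\frac C{\varepsilon_n^3}\sum_Q\mathbb E\big[|V_{n,Q}|^3\,\big|\,\mathcal F_{n-1}\big]+\frac{C\sqrt{D_n}}{\varepsilon_n^2}\|\Sigma_n'-\Sigma_n\|_{\rm HS}.
$$
By (6.4), the right side has expectation $O(r_{n-3}^{1/10})$.

### Step 3. Sequential coupling

Add independent uniform variables $\upsilon_n$, and put $\mathcal H_n=\mathcal F_n\vee\sigma(\zeta_l,\upsilon_l:l\le n)$. The law of $V_n+\zeta_n$ given $\mathcal H_{n-1}$ equals its law given $\mathcal F_{n-1}$.

Apply the usual maximal coupling conditionally on $\mathcal H_{n-1}$, using $\upsilon_n$ as the extra randomness. This coupling is explicit in terms of the two densities, hence measurable. It produces an $\mathcal H_n$-measurable vector $G_n$ with
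$$
\mathcal L(G_n|\mathcal H_{n-1})=N(0,\Sigma_n+\varepsilon_n^2I),\qquad\mathbb P(G_n\ne V_n+\zeta_n)\le Cr_{n-3}^{1/10}.
$$
So the $G_n$ are independent Gaussian vectors, and almost surely $G_n=V_n+\zeta_n$ for all large $n$.

For $t_j\in I_k$, let $\Gamma_j=\sum_{n=k}^{k+2}G_n(j)$, where $G_n(j)$ is the coordinate indexed by $j$. Then $(\Gamma_j)$ is a centered Gaussian sequence. By (6.3), almost surely for all large $j$,
$$
\Gamma_j-Y^{t_j}=\sum_{n=k}^{k+2}\zeta_n(j).
$$
The sum on the right has variance at most $3r_{k-3}^{1/5}\le3e^{-c_0t_j}\le3j^{-4}$. By (6.1), we also have $\|Y^{t_j}-X^{t_j}\|_2\le Cj^{-4}$. Chebyshev's inequality and the Borel–Cantelli lemma give
$$
X^{t_j}-\Gamma_j=O(j^{-1})\quad\text{a.s.}\tag{6.5}
$$

### Step 4. Correcting the covariance

Put $\mathsf E_{ij}=\operatorname{Cov}(\Gamma_i,\Gamma_j)-\|f\|^2\rho(t_j-t_i)$. Let $i\le j$, with $t_i\in I_k$ and $t_j\in I_{k'}$. By (6.3) and the orthogonality of martingale differences,
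$$
\operatorname{Cov}(\Gamma_i,\Gamma_j)=\operatorname{Cov}(Y^{t_i},Y^{t_j})+1_{i=j}\,O(j^{-4}).
$$

If $k'\le k+2$, then $t_j\le K^3t_i$. In this case (6.1) and (5.7) give $\mathsf E_{ij}=O(e^{-c_0t_i})=O(j^{-4})$.

If $k'\ge k+3$, then $\Gamma_i$ and $\Gamma_j$ are independent, and $t_j-t_i\ge t_j/2$. The decay of $\rho$ again gives $\mathsf E_{ij}=O(j^{-4})$.

Thus $|\mathsf E_{ij}|\le Ci^{-2}j^{-2}$ for all $i,j$. By Cauchy–Schwarz, every finitely supported sequence $(x_j)$ satisfies
$$
\Big|\sum_{i,j}\mathsf E_{ij}x_ix_j\Big|\le C_1\sum_jj^{-2}x_j^2.
$$
Hence $\mathsf D-\mathsf E$ is nonnegative definite, where $\mathsf D=\operatorname{diag}(C_1j^{-2})$.

Let $(\eta_j)$ be a centered Gaussian sequence with covariance $\mathsf D-\mathsf E$, independent of everything so far. By (1.2), there is a continuous centered stationary Gaussian process $U$ with covariance $\rho$. Let $(\eta'_j)$ be centered Gaussian with covariance $\mathsf D$ and independent of $U$. The two sequences
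$$
(\Gamma_j+\eta_j)_j\qquad\text{and}\qquad(\|f\|U(t_j)+\eta_j')_j
$$
have the same law. By the transfer theorem [Ka, Theorem 6.10], we can realize $(U,\eta')$ on a further extension so that they are equal almost surely.

The Gaussian variables $\eta_j$ and $\eta_j'$ have variances $O(j^{-2})$, so both are $O(j^{-1/2})$ almost surely. With (6.5), this gives
$$
X^{t_j}-\|f\|U(t_j)=O(j^{-1/2})=O(e^{-\gamma t_j/2})\quad\text{a.s.}
$$

### Step 5. All real scales

We have $t_{j+1}-t_j\le\gamma^{-1}e^{-\gamma t_j}$. By Proposition 6, the oscillation of $X$ on $[t_j,t_{j+1}]$ is almost surely $O(e^{-\alpha\gamma t_j/40})$.

By (1.2) and Kolmogorov's criterion, some Hölder norm of $U$ on $[T,T+1]$ is integrable. Its law does not depend on $T$, so it is almost surely $O(T)$ along the integers. The oscillation of $U$ on $[t_j,t_{j+1}]$ is therefore $O(e^{-ct_j})$.

Hence $X^t=\|f\|U(t)+O(e^{-\delta t})$ almost surely, for some $\delta>0$. This is Theorem A. ∎

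## 7. The remaining proofs

**Proof of Corollary B.** A continuous centered stationary Gaussian process satisfying (1.2) obeys
$$
\limsup_{t\to\infty}\ \pm\frac{U(t)}{\sqrt{2\log t}}=\sigma\quad\text{a.s.}
$$
by Pickands [P]. Together with Theorem A, this proves (1).

For (2) we use the projection argument of Finkelstein [Fi]. Let $\mathbf v_R\in\mathbb R^n$ be the vector of ratios. By (1) and linearity, almost surely $\limsup\langle e,\mathbf v_R\rangle=\sigma$ for every $e$ in a countable dense set of unit vectors. Hence $\limsup|\mathbf v_R|=\sigma$, and every point of the sphere of radius $\sigma$ is a limit point.

Now add a smooth unit function $f_{n+1}$ orthogonal to the others, and apply this conclusion in dimension $n+1$. The sphere in $\mathbb R^{n+1}$ projects onto the closed ball in $\mathbb R^n$, which proves (2).

For (3), apply (1) and (1.1) to a countable family of smooth functions that is dense in $C(M)$ and contains $1$. Then use $|Z_R(h)|\le\|h\|_\infty Z_R(1)$. ∎

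**Proof of Theorem C(2).** We use [CS, Theorem 2.7]. Suppose that $n$ centered random variables have a dependency graph of maximal degree $D\ge1$, that their sum has variance one, and that each has third absolute moment at most $\vartheta^3$. Then the sum is within $75D^{10}n\vartheta^3$ of $N(0,1)$ in Kolmogorov distance.

Take $t=T=\log R$ in §4, and let $\xi_i=\mathbb E[Z^t(f_i)|\mathcal G_i]$. By quasi-locality, $\|Z_R(f)-\sum_i\xi_i\|_2=O(R^{-\infty})$. By Theorem C(1) and $\sigma>0$, both $Z_R(f)$ and $\sum_i\xi_i$ have variance of exact order $R^m$. After standardization, their Kolmogorov distances to $N(0,1)$ therefore differ by $O(R^{-\infty})$.

There are $O(R^m)$ variables $\xi_i$, and their third moments are bounded by Lemma 3. Joining two indices when their balls meet gives a dependency graph of degree $O(R^{m\epsilon})$. The distance is thus
$$
O\big(R^{10m\epsilon}\cdot R^m\cdot R^{-3m/2}\big)=O(R^{-m/2+10m\epsilon}).
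$$
Since $\epsilon>0$ is arbitrary, the proof is complete. ∎
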